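# The homotopy groups of mod $2^r$ Moore spaces from one pullback of the EHP fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhu's tables of unstable homotopy groups of the Moore spaces $P^n(2^r)$, for $4\le n\le 8$ and all $r\ge1$, and we correct four entries. The fibre of the pinch map is replaced by a pullback of the James fibration. A homology argument, uniform in $n$ and $r$, shows that the error is a known direct summand. No attaching map of the fibre has to be determined.

## 1. Results

Let $q=2^r\ge2$ and $P^n(q)=S^{n-1}\cup_q e^n$. Everything is localized at 2. Put
$$a=\min(8,q),\qquad b=\min(16,q),\qquad c=\min(4,q).$$
A superscript $+$ replaces $q$ by $2q$, and a superscript $-$ replaces $q$ by $q/2$. In the table, $s$ means $\mathbb Z/s$, $(s)^t$ means $t$ copies of it, and $+$ means direct sum.

**Theorem 1.** The groups $\pi_m(P^n(q))$ are as follows.

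| $n$ | $m$ | $q=2$ | $q\ge4$ |
|---|---|---|---|
|4|6|$2+4$|$(2)^2+8$ if $q=4$; otherwise $2+4+q$|
||7|$(2)^2$|$(2)^2+4$|
||8|$(2)^3$|$(2)^2+(4)^2$ if $q=4$; otherwise $(2)^4+q$|
||9|$(2)^3$|$(2)^3+a$|
||10|$(2)^2+4$|$(2)^2+a+q$|
|5|8|$(2)^2$|$(2)^2+a$|
||9|$(2)^2$|$(2)^2+4$ if $q=4$; otherwise $(2)^4$|
||10|$2+4$|$(2)^2+8$|
||11|$(2)^2+4$|$2+8+q$|
||12|$(2)^3$|$(2)^3$|
||13|$(2)^2+(4)^2$|$(2)^6$|
||14|$(2)^7+4$|$(2)^6+c^-+(a)^2+q$|
|6|10|$8$|$2+2q$|
||11|$(2)^2$|$(2)^2$|
||12|$(2)^2$|$(2)^3$|
||13|$(2)^3$|$2+4+a$|
||14|$(2)^4+4$|$(2)^4+a+q$|
||15|$(2)^4+4$|$(2)^5+a$|
||16|$(2)^6+4$|$(2)^6+(a)^2$|
||17|$(2)^4+(8)^2$ †|$(2)^4+4+(a)^2+b^+$|
||18|$(2)^5+8$|$(2)^4+a+b^++q$|
|7|11|$2$|$q$|
||12|$2$|$2$|
||13|$(2)^2$|$(2)^2+c^-$|
||14|$(2)^3+4$|$(2)^2+8+a$|
||15|$2+(4)^2+8$|$(2)^6+8$ †|
||16|$(2)^4+4$|$(2)^5+a$|
||17|$(2)^4+4$|$2+4+(a)^2+q$ †|
||18|$(2)^5$|$(2)^3+a+b$|
||19|$(2)^2+4$|$(2)^3+b$|
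|8|13|$2$|$2$|
||14|$2+4$|$2+q/2+2q$ if $q\le8$; otherwise $2+8+q$|
||15|$(2)^4$|$(2)^4+a$|
||16|$(2)^3+(4)^2$|$(2)^7+4$ if $q=4$; otherwise $(2)^9$|
||17|$(2)^3+(4)^2$|$(2)^6+a^-+8$|
||18|$(2)^3+4$|$(2)^2+a^-+a+8$|
||19|$(2)^2$|$2+a$|
||20|$(2)^2$|$(2)^2+q$|
||21|$(2)^3+4$ †|$(2)^3+4+a^-+b^+$|

This is the full range of Zhu's main theorem [Z, Theorem 1.2], for $n=4,5,6$, and of its companion [Z, Theorem 1.3], for $n=7,8$. As printed in the October 2024 version, those statements are incorrect at the four entries marked †.

* $\pi_{17}P^6(2)$ is printed as $(2)^5+(8)^2$, of order $2^{11}$. The short exact sequence for it in [Z] already forces order $2^{10}$.
* $\pi_{15}P^7(q)$, $q\ge4$, is printed as $(2)^2+a$. The body of [Z] has the correct value.
* $\pi_{17}P^7(q)$ is printed with $a$ in place of the summand $q$. This matters for $q\ge16$.
* $\pi_{21}P^8(2)$ is printed with one $\mathbb Z/2$ too many.

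**Previous work.** Wu [W1] computed many of these groups for $q=2$. The cases $(n,m)=(4,6),(4,7),(5,8)$ are due to Zhu–Pan [ZP] and Jin–Zhu [JZ]. The only previous treatment of the whole range that I know is [Z].

That proof studies the fibre $F=S^{n-1}\cup e^{2n-2}\cup e^{3n-3}\cup\cdots$ of the pinch map. For each $n$ it analyses the third attaching map, using higher-order Whitehead products [ZJ], and then works through three nested fibrations. It also imports loop space decompositions and earlier calculations for Moore spaces and suspensions of $\mathbb HP^2$. Yang, Lei and Wu [YLW] have since described the third attaching map more generally, up to an indeterminacy, using Selick–Wu theory.

**What is new.** We replace the cell-by-cell analysis of $F$ by one statement. Put $k=n-1$. Let $G$ be the pullback of the James–Hopf map $\Omega S^{k+1}\to\Omega S^{2k+1}$ along the looped degree $q$ map. Section 2 constructs a map $\partial:\Omega S^{k+1}\to G$. Let $A_m=\pi_m(G,\Omega S^{k+1})$ be its relative homotopy group.

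**Theorem 2.** For $k\ge3$ and $m\le4k-2$ there is a split surjection $\pi_mP^{k+1}(q)\to A_m$. Its kernel is $\pi^s_mP^{3k}(q)$ for $m<4k-2$, and $\pi^s_mP^{3k}(q)\oplus\mathbb Z/q$ for $m=4k-2$.

The groups $A_m$ are then read from Toda's tables with the help of one elementary extension lemma. Beyond textbook homotopy theory, the only inputs are Gray's model of $F$ and the facts about spheres listed in Section 5. No earlier calculation of an unstable homotopy group of a two-cell complex is used.

Several ingredients have precedents. That $\pi_*P^{3k}(q)$ is a summand is known [W2, CW]. The cup product comparison in Section 3 is of the kind used in [G2]. Detection by Hurewicz images, Hopf invariants and stabilization, and the maps that change $q$, also occur in [W1, Z].

## 2. The pullback

Write $X=P^{k+1}(q)$, and let $J=J(S^k)\simeq\Omega S^{k+1}$ be the James construction. We identify $\pi_{m-1}J$ with $\pi_mS^{k+1}$. The EHP fibre sequence is
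$$\Omega^2S^{2k+1}\xrightarrow{\Delta}S^k\xrightarrow{E}J\xrightarrow{H}\Omega S^{2k+1}.$$

Let $M\supset S^k$ be the mapping cylinder of the degree $q$ map of $S^k$. Let $F\subset J(M)$ consist of the words whose letters after the first lie in $S^k$. Gray [G1] proves that there is a fibre sequence
$$J\subset F\to X\xrightarrow{\rm pinch}S^{k+1}.$$
Thus $\pi_mX=\pi_m(F,J)$. Filtering by word length shows that $\tilde H_*F$ is free of rank one in each degree $lk$, $l\ge1$, and zero otherwise. It also shows that $J\to F$ has degree $q$ in each of these dimensions.

The retraction of $M$ onto its target sphere gives $\phi:F\to J$. The James–Hopf map of $J(M)$ restricts to $h:F\to J(M\wedge S^k)\simeq\Omega S^{2k+1}$. By naturality the square
$$\begin{array}{ccc}F&\xrightarrow{\ \phi\ }&J\\ {\scriptstyle h}\downarrow\ &&\ \downarrow{\scriptstyle H}\\ J(M\wedge S^k)&\longrightarrow&J(S^k\wedge S^k)\end{array}$$
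commutes strictly. Its bottom map is the looped degree $q$ map $\Omega q$.

So the homotopy pullback of this square is $G$, and we obtain $\psi:F\to G$. We also write $\phi,h$ for the projections of $G$, and we put $\partial=\psi|_J$. There is a fibration
$$S^k\xrightarrow{j}G\xrightarrow{h}\Omega S^{2k+1}\tag{1}$$
with connecting map $\Delta\circ\Omega^2q$. By construction,
$$\phi j=E,\qquad \partial E=j\circ q\iota,\qquad \phi\partial=\Omega q,\qquad h\partial=\Omega q\circ H.\tag{2}$$
Every homotopy group of $S^{2k+1}$ that we use is stable, so $\Omega q$ acts on it as multiplication by $q$.

Use suspensions of the power maps of $S^1$ as degree maps, so that they compose strictly. For $q\mid q'$, the evident maps of mapping cylinders then give maps of pairs
$$\chi:(G_q,J)\to(G_{q'},J),\qquad \rho:(G_{q'},J)\to(G_q,J),$$
with $\chi\partial=\partial$, $\ \chi j=j\circ(q'/q)\iota$ and $\rho j=j$.

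## 3. Proof of Theorem 2

Let $N$ be the fibre of $\psi$. The triple $(G,F,J)$ gives an exact sequence
$$\pi_mN\to\pi_mX\to A_m\to\pi_{m-1}N\to\pi_{m-1}X.$$
It suffices to show, for $m\le4k-2$, that $\pi_mN$ is the stated kernel and that $\pi_mN\to\pi_mX$ is split injective.

**Step 1: an upper bound for $\pi_mN$.** Let $x\in H^kG$ and $y\in H^{2k}G$ be the pullbacks of generators under $\phi$ and $h$. By Leray–Hirsch for (1), the classes $1,x,y,xy$ form a basis of $H^*G$ below degree $4k$.

By (2), $x$ and $y$ restrict to $q$ times generators of $H^kJ$ and $H^{2k}J$. The product of these two generators generates $H^{3k}J$, since we work 2-locally. As $J\to F$ has degree $q$, the map $\psi$ has degrees $1,1,q$ in dimensions $k,2k,3k$, up to units. Below degree $4k$, therefore, $H_*(G,F)$ consists of one $\mathbb Z/q$ in degree $3k$.

The space $N$ is simply connected. In the Serre spectral sequence
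$$H_i(G;\tilde H_tN)\Rightarrow H_{i+t+1}(G,F),$$
the first nonzero row comes from $H_{3k-1}N=\mathbb Z/q$. The first nonzero term with $i>0$ is $\mathbb Z/q$ at $(i,t)=(k,3k-1)$. Hence $H_tN=0$ for $3k-1<t<4k-2$, and $|H_{4k-2}N|\le q$.

Choose $f:P^{3k}(q)\to N$ inducing an isomorphism on $H_{3k-1}$. By the relative Hurewicz theorem, $f_*$ is onto $\pi_mN$ for $m<4k-2$. For $m=4k-2$ its cokernel has order at most $q$.

**Step 2: the bottom class is visible in $\Omega X$.** Write $X=\Sigma Y$ with $Y=P^k(q)$. Then $H_*(\Omega X;\mathbb F_2)$ is the tensor algebra on primitive classes $u,v$ of degrees $k-1,k$. In degree $3k-2$ it has basis $uuv,uvu,vuu$.

Let $B$ be the fibre of $\partial$. By (1) and $\Omega G\to B\to J$, the mod 2 Betti numbers of $B$ are at most those of $\Omega S^k\times\Omega^2S^{2k+1}\times\Omega S^{k+1}$. In degree $3k-2$ this bound is 2.

The Serre exact sequence of $\Omega N\to\Omega X\to B$ now shows that the bottom class of $\Omega N$ has nonzero image in $H_{3k-2}(\Omega X;\mathbb F_2)$. The image is primitive, and the only nonzero primitive in this degree is $uuv+vuu$.

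**Step 3: a retraction.** The self-duality of the Moore spectrum is a stable map $d:Y\wedge Y\to S^{2k-1}$ that takes the value 1 on $uv$ and on $vu$. Using the James splitting, form the stable map
$$\Omega X\to Y\wedge Y\wedge Y\xrightarrow{d\wedge1}P^{3k-1}(q).$$
It sends $uuv+vuu$ to the bottom class. So its composite with the map $P^{3k-1}(q)\to\Omega N\to\Omega X$ given by $f$ is a stable equivalence.

We obtain $R:\pi_mX\to\pi^s_mP^{3k}(q)$. It restricts to an isomorphism on $\pi_mP^{3k}(q)$, which is stable in our range. With Step 1, this settles $m<4k-2$.

For $m=4k-2$, let $R':\pi_mX\to\mathbb Z/q$ be the coefficient of $uuuv$ in the Hurewicz image in the tensor algebra $H_*(\Omega X;\mathbb Z/q)$. It vanishes on $\pi_mP^{3k}(q)$, because $H_{4k-3}(\Omega P^{3k}(q);\mathbb Z/q)=0$.

Consider the Whitehead product, in $F$, of the bottom cells of $F$ and of $N$. It dies in $G$, so it comes from $\pi_mN$. Its mod 2 Hurewicz image in $\Omega X$ is $[u,uuv+vuu]$, so $R'$ takes an odd value on it. Thus
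$$(R,R'):\pi_mN\to\pi_m^sP^{3k}(q)\oplus\mathbb Z/q$$
is onto. By the order bound of Step 1 it is an isomorphism. It factors through $\pi_mX$, which finishes the proof. ∎

## 4. Extensions

A map $g:V\to W$ gives a short exact sequence $0\to C\to\pi_m(W,V)\to K\to0$, where $C=\operatorname{coker}\pi_mg$ and $K=\ker\pi_{m-1}g$. We take $m\ge4$ and let $s\ge2$ be a power of 2.

For $\alpha\in K$ with $s\alpha=0$, let $e_s(\alpha)\in C/sC$ be $s$ times a lift of $\alpha$. This is additive in $\alpha$. For finite $K$, its values on a cyclic basis of $K$ determine the extension. From the definition,
$$e_s(\alpha)\equiv e_{s'}\big((s/s')\alpha\big)\pmod{s'C}\qquad\text{for }s'\mid s.\tag{3}$$

Let $i$ and $p$ denote the bottom inclusion and the pinch map of a Moore space. We use the classical fact that the identity of $P^m(s)$ has order $s$ if $s\ge4$, while $2\cdot\mathrm{id}=i\eta p$ if $s=2$. Also, $yp=0$ exactly when $y$ is divisible by $s$.

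**Lemma 3.** Suppose that $f:P^m(s)\to V$ extends $\alpha$ and that $gf=yp$ with $y\in\pi_mW$. Then $\alpha$ has a lift $z\in\pi_m(W,V)$ such that $sz$ is the image of $\pm y$.

*Proof.* Write $P=P^m(s)$ and $P'=P\cup CS^{m-1}\simeq S^m$. By homotopy extension, $y$ is represented by a map of pairs $(P',P)\to(W,V)$ extending $f$. The cone generates $\pi_m(P',P)$, and $\pi_mP'\to\pi_m(P',P)$ has degree $\pm s$ by the Hurewicz theorem. Let $z$ be the image of the cone. ∎

Such $f$ and $y$ exist for every $\alpha\in K$ killed by $s$. The first consequence is a form of [T, Corollary 3.7].

**Rule 1 (composition).** Let $\gamma\in\pi_lV$ satisfy $g\gamma=ty$, where $t$ is a power of 2 divisible by $s$. Let $\delta\in\pi_{m-1}S^l$ be the suspension of an element killed by $s$. If $l=3$ or $7$, it is enough that $s\delta=0$. Then
$$e_s(\gamma\delta)=y\delta\eta\quad(t=2),\qquad e_s(\gamma\delta)=0\quad(t\ge4).$$

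*Proof.* Extend $\delta$ to $\bar\delta:P^m(s)\to S^l$. Either $\bar\delta$ can be chosen to be a suspension, or $S^l$ is an H-space. In both cases $g\gamma\bar\delta=y\bar\delta\circ(t\cdot\mathrm{id})$. Apply Lemma 3. ∎

Now take $g=\partial$. Stabilizing $\phi$ and $h$ gives a map $D:G\to QS^k\times QS^{2k}$, where $Q=\Omega^\infty\Sigma^\infty$. By (2), $D\partial=q\cdot(E^\infty,H)$. So for $s\mid q$, $D$ induces a map $C/s\to(\pi^s_{m-k}\oplus\pi^s_{m-2k})/s$.

**Rule 2 (detection).** For $s\mid q$,
$$De_s(\alpha)=(E^\infty\alpha,H\alpha)\,\eta\quad(q=2),\qquad De_s(\alpha)=0\quad(q\ge4).$$

*Proof.* With $f,y$ as in Lemma 3, we have $(Dy)p=(E^\infty,H)f\circ(q\cdot\mathrm{id})$. ∎

Rule 1 in the stable range also evaluates the kernel in Theorem 2:
$$\begin{array}{c|ccccc}t&0&1&2&3&4\\\hline \pi^s_{3k-1+t}P^{3k}(q)&q&2&4\ (q=2),\quad(2)^2\ (q\ge4)&2+a&a\end{array}\tag{4}$$

## 5. Input from spheres

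The following groups and relations are from Toda [T, Chapters V–VII and X]. We usually omit suspension signs and subscripts. An unmarked generator has order 2, and $x(s)$ has order $s$. Stems 1 and 2 are generated by $\eta$ and $\eta^2$. Blank entries are not needed.

|stem|$S^3$|$S^4$|$S^5$|$S^6$|$S^7$|stable|
|---|---|---|---|---|---|---|
|3|$\nu'(4)$|$\nu(\infty),\nu'(4)$|$\nu(8)$|$\nu(8)$|$\nu(8)$|$\nu(8)$|
|4|$\nu'\eta$|$\nu\eta,\nu'\eta$|$\nu\eta$|0|0|0|
|5|$\nu'\eta^2$|$\nu\eta^2,\nu'\eta^2$|$\nu\eta^2$|$w_6(\infty)$|0|0|
|6|0|$\nu^2(8)$|$\nu^2$|$\nu^2$|$\nu^2$|$\nu^2$|
|7|0|0|$\sigma'''$|$\sigma''(4)$|$\sigma'(8)$|$\sigma(16)$|
|8||$\varepsilon$|$\varepsilon$|$\bar\nu(8),\varepsilon$|$\sigma'\eta,\bar\nu,\varepsilon$|$\bar\nu,\varepsilon$|
|9||$\nu^3,\mu,\eta\varepsilon$|$\nu^3,\mu,\eta\varepsilon$|$\nu^3,\mu,\eta\varepsilon$|$\sigma'\eta^2,\nu^3,\mu,\eta\varepsilon$|$\nu^3,\mu,\eta\varepsilon$|
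|10||$\Delta\sigma(8),\varepsilon'(4),\eta\mu$|$\nu\sigma(8),\eta\mu$|$\nu\sigma(8),\eta\mu$|$\nu\sigma(8),\eta\mu$|$\eta\mu$|
|11|||$\zeta(8),\nu\bar\nu,\nu\varepsilon$|$\zeta(8),\bar\nu\nu(4)$|$\zeta(8),\bar\nu\nu$|$\zeta(8)$|
|12|||$\nu^4,\nu\mu,\nu\eta\varepsilon$|$w_6\sigma(16)$|0||
|13|||$\nu\sigma\nu,\nu\eta\mu$|$\nu\sigma\nu$|$\nu\sigma\nu$||
|14|||||$\sigma'\sigma(8),\kappa(4)$||

For $S^8$ we have $\pi_mS^8=E\pi_{m-1}S^7\oplus\sigma_8\pi_mS^{15}$, with both maps injective.

Here $w_n=\pm[\iota_n,\iota_n]$, normalized by $Hw_n=2$ for even $n$, and $\Delta E^2\delta=\pm w_k\delta$. We use these relations.

* $w_4=2\nu_4-\nu'$, $\ w_5=\nu_5\eta$, $\ w_8=2\sigma_8-\sigma'$, $\ w_6\eta=0$, $\ w_6\nu=\pm2\bar\nu_6$.
* $H$ sends $\nu_4,\sigma_8,\sigma''',\sigma'',\sigma',\bar\nu_6,\zeta_5$ to $1,1,4\nu,\eta^2,\eta,(\text{odd})\nu,8\sigma$ respectively.
* $E\sigma'''=2\sigma''$, $\ E\sigma''=2\sigma'$, $\ E^2\sigma'=2\sigma_9$, $\ \sigma''\eta=4\bar\nu_6$, $\ \sigma'\nu=(\text{odd})\nu_7\sigma$, $\ 2\nu'=\eta^3$.
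* On $S^n$ with $n\ge5$: $\ \eta^3=4\nu$, $\ \eta\nu=0$, $\ \varepsilon\eta=\eta\varepsilon$, $\ \mu\eta=\eta\mu$, $\ \varepsilon'=\pm2\nu\sigma$, $\ \eta^2\varepsilon=4\nu\sigma$, $\ \eta^2\mu=4\zeta$.
* On $S^n$ with $n\ge6$: $\ \nu\eta=0$, $\ \bar\nu\eta=\nu^3$.
* $\Delta\sigma_{11}=\nu_5\bar\nu+\nu_5\varepsilon$, $\ \nu_6\bar\nu=\nu_6\varepsilon=2\bar\nu_6\nu$, $\ \nu_6\mu=8w_6\sigma$.
* $\varepsilon$ and $\mu$ come from elements of order 2 on $S^3$.

Finally, let $f$ be a map to $S^n$ from a sphere or Moore space of dimension at most $4n-4$. The distributive law [Wh, XI.8; BS] reads 2-locally
$$(q\iota_n)\circ f=qf+\tbinom q2\,w_n\circ Hf.\tag{5}$$

## 6. The kernel and cokernel of $\partial$

We compute the ends of
$$0\to C_m\to A_m\to K_m\to0,\qquad C_m=\pi_mG/\partial\pi_{m+1}S^{k+1},\quad K_m=\ker\big(\partial|_{\pi_mS^{k+1}}\big).$$
We omit $j$ from the notation.

Two formulas handle most generators. First, $\partial(\gamma\circ E\delta)=(\partial\gamma)\circ\delta$. Second, $\partial E\delta=(q\iota)\circ\delta$, and this equals $q\delta$ if $\delta$ is a suspension or $k=3,7$. It also equals $q\delta$ for $k=5$: by (5), it is enough to note that $w_5=\nu\eta$ kills the possible Hopf invariants $4\nu,\nu^2,8\sigma$ of $\sigma''',\nu\sigma,\zeta$.

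### Odd $k$

Since $G$ is a pullback, there is $\beta\in\pi_{2k}G$ with $h\beta=1$ and $\phi\beta=(q/2)w_{k+1}$. Composition with $\beta$ splits the homotopy sequence of (1), so
$$\pi_mG=\pi_mS^k\oplus\beta\,\pi^s_{m-2k}\qquad(m\le4k-2).$$
Applying $h$ and $\phi$, and using (2) and (5), we find
$$\partial\alpha=\lambda+q\beta H\alpha,\qquad\text{where }E\lambda=q\alpha-(q/2)w_{k+1}H\alpha.$$
For $\alpha=\nu_4,\sigma_8,\sigma'',\bar\nu_6$ the suspension involved is injective. Hence
$$\partial\nu_4=\tfrac q2(\nu'+2\beta),\quad \partial\sigma_8=\tfrac q2(\sigma'+2\beta),\quad \partial\sigma''=\tfrac q2\sigma''',\quad \partial\bar\nu_6=(\text{odd})\,q\beta\nu.\tag{6}$$
In the last case, $E\lambda$ lies in $\langle\bar\nu_6\rangle\cap\langle\varepsilon_6\rangle=0$.

It remains to find the coefficient $x_q\in\mathbb Z/2$ in $\partial w_6=2q\beta+x_q\nu\eta^2$. For $q=2$,
$$C_{17}/2=\big(\pi_{17}S^5\oplus\mathbb Z/2\{\beta\sigma\}\big)\big/\langle x_2\,\nu\eta^2\sigma\rangle.$$
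Rule 1, applied to the two sides of $\nu_6\bar\nu=\nu_6\varepsilon$, shows that $\nu^4=\nu\eta\varepsilon$ in this quotient. So $x_2=1$ and $\nu\eta^2\sigma=\nu^4+\nu\eta\varepsilon$. For $q\ge4$, applying $\chi$ gives $\partial w_6=4\chi\beta$, so $x_q=0$.

### Even $k$

The connecting homomorphism of (1) is $q\Delta$. In our range it can be nonzero only in stems $0,3,7$. Up to sign, it sends $\iota,\nu,\sigma$ to
$$qw_4,\ 2q\nu^2,\ q\Delta\sigma\quad(k=4),\qquad\qquad qw_6,\ 2q\bar\nu,\ qw_6\sigma\quad(k=6).$$
Write $x[s]$ for the subgroup of order $s$ in $\langle x\rangle$. Let $\hat\eta,\widehat{\eta^2},\hat\nu,\widehat{\nu^2},\hat\sigma$ denote lifts to $G$ of generators of the kernels $\langle\eta\rangle,\langle\eta^2\rangle,\nu[a^+],\langle\nu^2\rangle,\sigma[b]$.

These lifts can be chosen with unchanged orders, except that $2\hat\eta=\nu'\eta^2$ when $k=4$ and $q=2$. For $\hat\nu$ this holds because $\pi_{11}S^4=0$ and $\pi_{15}S^6\cong\pi_9^s$; when $k=6$ we choose $\hat\nu$ with $E^\infty\phi\hat\nu=0$. For the others, apply Rule 1 to the connecting map of (1), with $t=q$ and $y=\pm w_k$.

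The boundaries not yet covered are
$$\partial\nu_5=\tfrac q2\nu',\qquad\partial\bar\nu_7=0,\qquad\partial\sigma'=\tfrac q2\sigma'',\qquad\partial(\nu_5\sigma)=\pm\tfrac q2\varepsilon'+x\big(\tfrac q2\big)^2\Delta\sigma,\tag{7}$$
for some integer $x$.

For the first two, $qw_k=0$ in $G$, so (5) becomes $\partial E\delta=q\delta-(q/2)w_kH\delta$. Take $\delta=\nu_4$ and $\delta=\bar\nu_6$.

In the last two cases $h\partial$ vanishes. So the boundary comes from $S^k$, and $\phi$ determines it modulo $\ker E$. This proves the third formula, and the fourth for $q=2$. For general $q$, apply $\chi$ and use $(t\iota)\circ\Delta\sigma=t^2\Delta\sigma$, which is naturality of the James fibration.

The value of $x$ does not matter. For $q\ge4$ its term vanishes in $G$, and for $q=2$ the relation simply eliminates $\varepsilon'$.

### The resulting groups

For $x,y$ of orders $s\le s'$, let $T(x,y)$ be the quotient of $\langle x\rangle\oplus\langle y\rangle$ by $qx$ and $\frac q2(x+2y)$. If $q\ge2s$, it is $\mathbb Z/s\oplus\mathbb Z/\min(s',q)$. If $q\le s$, the generators $x+2y$ and $y$ show that it is $\mathbb Z/(q/2)\oplus\mathbb Z/\min(s',2q)$.

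Let $T'$ be the kernel of $\partial$ on $\langle\sigma'\nu,\sigma_8\nu\rangle\cong(\mathbb Z/8)^2$. The matrix of $\partial$ there has Smith form $\operatorname{diag}(q/2,2q)$, so $T'\cong\mathbb Z/a^-\oplus\mathbb Z/a^+$.

Substituting the boundaries into Toda's table gives the following. A starred generator is present only for $q\ge4$.

|$n$|$m$|$C_m$|$K_m$|
|---|---|---|---|
|4|6|$T(\nu',\beta)$|$\eta^2$|
||7|$(\nu'\eta)^*,\beta\eta$|$\nu'[c]$|
||8|$(\nu'\eta^2)^*,\beta\eta^2$|$\nu'\eta,(\nu\eta)^*$|
||9|$\beta\nu(a)$|$\nu'\eta^2,(\nu\eta^2)^*$|
||10|0|$\nu^2[a]$|
|5|8|$\nu\eta,(\nu'\eta)^*$|$\nu[a]$|
||9|$\nu\eta^2,(\nu'\eta^2)^*,\hat\eta$|$(\nu\eta)^*$|
||10|$\nu^2(a^+),\widehat{\eta^2}$|$(\nu\eta^2)^*$|
||11|$\hat\nu(a^+)$|$\nu^2$|
||12|$\varepsilon$|$\sigma'''$|
||13|$\nu^3,\mu,\eta\varepsilon$|$\varepsilon$|
||14|$\Delta\sigma(a),\varepsilon'(c^-),\eta\mu,\widehat{\nu^2}$|$\nu^3,\mu,\eta\varepsilon$|
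|6|10|$\beta(8)$ if $q=2$; otherwise $\nu\eta^2,\beta(2q)$|0|
||11|$\nu^2,\beta\eta$|0|
||12|$(\sigma''')^*,\beta\eta^2$|$\nu^2$|
||13|$\varepsilon,\beta\nu(a)$|$\sigma''[c]$|
||14|$\nu^3,\mu,\eta\varepsilon$|$\bar\nu[a],\varepsilon$|
||15|$\nu\sigma(a),\eta\mu$|$\nu^3,\mu,\eta\varepsilon$|
||16|$\zeta(a),\nu\bar\nu,\nu\varepsilon,\beta\nu^2$|$\nu\sigma[a],\eta\mu$|
||17|$(\nu^4)^*,\nu\mu,\nu\eta\varepsilon,\beta\sigma(\max(8,b^+))$|$\zeta[a],\bar\nu\nu(4)$|
||18|$\nu\sigma\nu,\nu\eta\mu,\beta\bar\nu,\beta\varepsilon$|$w_6\sigma[b^+]$|
|7|11|$w_6(q)$|0|
||12|$\nu^2$|0|
||13|$\sigma''(c^-),\hat\eta$|$\nu^2$|
||14|$\bar\nu(a^+),\varepsilon,\widehat{\eta^2}$|$\sigma'[a]$|
||15|$\nu^3,\mu,\eta\varepsilon,\hat\nu(a^+)$|$\sigma'\eta,\bar\nu,\varepsilon$|
||16|$\nu\sigma(a),\eta\mu$|$\sigma'\eta^2,\nu^3,\mu,\eta\varepsilon$|
||17|$\zeta(a),\bar\nu\nu(4)$|$\nu\sigma[a],\eta\mu$|
||18|$w_6\sigma(b),\widehat{\nu^2}$|$\zeta[a],\bar\nu\nu$|
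||19|$\nu\sigma\nu,\hat\sigma(b)$|0|
|8|13|$\nu^2$|0|
||14|$T(\sigma',\beta)$|$\nu^2$|
||15|$(\sigma'\eta)^*,\bar\nu,\varepsilon,\beta\eta$|$\sigma'[a]$|
||16|$(\sigma'\eta^2)^*,\nu^3,\mu,\eta\varepsilon,\beta\eta^2$|$(\sigma\eta)^*,\sigma'\eta,\bar\nu,\varepsilon$|
||17|$T(\sigma'\nu,\beta\nu),\eta\mu$|$(\sigma\eta^2)^*,\sigma'\eta^2,\nu^3,\mu,\eta\varepsilon$|
||18|$\zeta(a),\bar\nu\nu$|$T',\eta\mu$|
||19|0|$\zeta[a],\bar\nu\nu$|
||20|$(\sigma'\nu^2)^*,\beta\nu^2$|0|
||21|$T(\sigma'\sigma,\beta\sigma),\kappa(c)$|$(\sigma\nu^2)^*,\sigma'\nu^2$|

## 7. Solving the extensions

Cases are labelled by $(n,m)$. We first compute $e_2$ on all elements of order 2 in $K_m$.

### Elements of order 2

**(a) Multiples of $\eta$.** If $z$ lifts $\alpha\in K_{m-1}$, then $z\eta$ lifts $\alpha\eta$ and is killed by 2. So $e_2$ vanishes on
$$\eta^2,\ \eta^3,\ \nu'\eta^2,\ \nu\eta^2,\ \eta\varepsilon,\ \eta\mu,\ 4\nu\sigma=\eta^2\varepsilon,\ 4\zeta=\eta^2\mu,\ \sigma'\eta^2,\ \sigma\eta^2,\ 4\sigma\nu=\sigma\eta^3.$$

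**(b) Suspensions.** Rule 1, with $\gamma$ the bottom cell of $J$, gives $e_2(E\delta)=(q/2)\delta\eta$. It applies to:

* all suspensions, for $n=4,8$;
* $\varepsilon$ and $\mu$, for every $n$;
* $\nu^3$, $\ 2\bar\nu\nu=\nu\varepsilon$ and $8w_6\sigma=\nu\mu$, for $n=6$;
* $\nu^2$, $\nu^3$ and $4\sigma'=E^2\sigma'''$, for $n=7$.

The values that are nonzero in $C/2$ occur for $q=2$. They are
$$\varepsilon\mapsto\eta\varepsilon,\qquad\mu\mapsto\mu\eta,\qquad\bar\nu_8\mapsto\nu^3,\qquad\nu_6\varepsilon\mapsto\nu\eta\varepsilon,\qquad\nu_6\mu\mapsto\nu\eta\mu.$$
For $n=5$, stabilization shows that $\varepsilon_4\eta=\eta_4\varepsilon$ and that $\mu_4\eta\ne0$ in $C/2$.

**(c) Composites with $\nu_4,\nu_5,\sigma_8$.** For $q\ge4$, apply Rule 1 with $t=q/2$ to (6) and (7). We get
$$e_2(\nu_4\eta)=\tfrac q4\nu'\eta^2,\quad e_2(\nu_5\eta)=\tfrac q4\nu'\eta^2,\quad e_2(\sigma_8\eta)=\tfrac q4\sigma'\eta^2,\quad e_2(\sigma_8\nu^2)=0.$$

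**(d) Detected classes.** The map $D$ is injective on $C/2$ at $(5,12),(6,13),(6,14)$, and at $(7,15)$ if $q\ge4$. By Rule 2, $e_2$ vanishes on $\sigma'''$, $2\sigma''$ and $4\bar\nu_6$. If $q\ge4$, it also vanishes on all of $K$ at $(7,15)$.

The elements that remain are $\nu_5^2$, $\nu_5^3$, $\nu_6^2$ and $\bar\nu_7\nu$, together with $\sigma'\eta$ and $\bar\nu_7$ for $n=7$, $q=2$.

**(e) The classes $\nu_5^2,\nu_5^3,\nu_6^2$.** Take $k=4$, and let $U$ be the relative $\pi_{11}$ of the map $\partial E=j\circ q\iota:S^4\to G$. Compare its exact sequence with that of $j$, whose relative $\pi_{11}$ is $\pi_3^s$. We have $\pi_{11}S^4=0$, and $(q\iota)\nu_4^2=q^2\nu_4^2$ by (5). Therefore
$$U=\{(x\nu_4^2,\,y\nu)\in\pi_{10}S^4\oplus\pi_3^s:\ q^2x\nu_4^2=qy\Delta\nu\}.$$
The generator of $\pi_{11}(J,S^4)=\pi_3^s$ maps to $(\pm2\nu_4^2,q\nu)\in U$, so this element dies in $A_{11}$. It is twice $(\pm\nu_4^2,\frac q2\nu)$, which lies in $U$ because $8\mid2q^2$.

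Hence $\nu_5^2$ has a lift of order 2 in $A_{11}$. By Theorem 2 it has one in $\pi_{11}P^5(q)$. Composing that lift with $\nu$, and suspending it, give $e_2(\nu_5^3)=0$ and $e_2(\nu_6^2)=0$.

**(f) The classes $\sigma'\eta,\bar\nu_7,\bar\nu_7\nu$.** Take $k=6$, and first let $q=2$. The first component of Rule 2 gives $e_2(\sigma'\eta)\equiv0$ and $e_2(\bar\nu)\equiv\nu^3$ modulo $\hat\nu$.

Let $\bar\eta$ extend $\eta$ over the mod 2 Moore space. By (7), $\partial(\sigma'\bar\eta)=j\sigma''\bar\eta$. This equals $yp$, where $y$ represents $e_2(\sigma'\eta)$. Now apply Lemma 3 to the map $j$. It gives $z\in\pi_3^s$ with
$$2\Delta z=\sigma''\eta=4\bar\nu_6,\qquad hy=\pm2z.$$
So $z$ is an odd multiple of $\nu$, and $e_2(\sigma'\eta)=\hat\nu$.

After adding $\sigma'\eta$ to the generator $\bar\nu$ if necessary, we have $e_2(\bar\nu)=\nu^3$. This change does not affect $\bar\nu\nu$. Together with (d), we see that for every $q$ the generator $\bar\nu$ has a lift whose double is $0$ or $\nu_6^3$. Since $\nu_6^3\nu=\bar\nu_6\eta\nu=0$, it follows that $e_2(\bar\nu_7\nu)=0$.

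### Generators of order at least 4

If $2C=0$, formula (3) reduces the question to the values of $e_2$ just found. The only nonzero result is $e_4(4w_6\sigma)=\nu\eta\mu$, at $(6,18)$ with $q=2$.

At $(7,17)$ and $(7,18)$, the generators of $\nu\sigma[a]$ and $\zeta[a]$ come from elements of the same order on $S^5$. So Rule 1 gives zero. Three situations remain.

**(g) The cases $(6,13),(6,16),(6,17),(8,18)$ with $q\ge4$.** Here $C$ is the sum of an elementary abelian group and a cyclic group $\langle x\rangle$, with $x=\beta\nu,\zeta,\beta\sigma,\zeta$ respectively. Since $e_2=0$, formula (3) puts each $e_s(\alpha)$ in the image of $\langle2x\rangle$. For $s\mid q$, the map $D$ is injective on $\langle x\rangle/s$, so Rule 2 gives $e_s(\alpha)=0$.

The only generator whose order does not divide $q$ has order 8 and occurs at $(8,18)$ with $q=4$. There $4C=0$, so (3) reduces it to $s=4$.

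**(h) The case $(7,14)$ with $q\ge4$.** Let $f:P^{14}(4)\to S^6$ extend $\sigma''$. Then $Hf$ extends $\eta^2$, so $Hf=\eta f'+x\nu p$, where $f'$ extends $\eta$ and $x$ is an integer. Thus $w_6Hf=\pm2x\bar\nu_6p$. As $\binom q2$ is even, (5) gives $(q\iota)f=0$. By Lemma 3, $e_4(2\sigma')=0$. So the extension splits for $q=4$.

For $q\ge8$, formula (3) shows that a lift $z$ of $\sigma'$ has $8z=0$ or $8z=4\bar\nu_6$. Apply $\rho$ to pass to $q=4$. There $8A_{14}=0$ and $4\bar\nu_6\ne0$. Hence $8z=0$.

**(i) The case $(6,17)$ with $q=2$.** By (b) and (3), $e_4(\bar\nu\nu)$ is $\nu\eta\varepsilon$ or $\nu\eta\varepsilon+2\beta\sigma$. Since $h\partial(w_6\sigma)=4\sigma$, the map $h$ induces $C/4\to\pi_7^s/4$, and this distinguishes the two possibilities.

Let $f:P^{17}(4)\to J$ extend $\bar\nu\nu$, and let $f':P^{17}(2)\to\Omega S^{11}$ extend $H(\bar\nu\nu)=\nu^2$. Let $\theta:P^{17}(4)\to P^{17}(2)$ have degree 1 on the bottom cell and degree 2 on the top cell. Then
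$$Hf=f'\theta+x\sigma p$$
for some integer $x$.

Because $\Delta\nu^2=0$, we have $\Delta f'=\xi p$ for some $\xi\in\pi_{16}S^5$. Now $\Delta Hf=0$ gives $2\xi+x\Delta\sigma\in4\pi_{16}S^5$. Since $\Delta\sigma=\nu\bar\nu+\nu\varepsilon$ is not divisible by 2, $x$ is even. Therefore
$$h\partial f=2Hf=\nu^2\eta\,p\theta+2x\sigma p=0.$$
By Lemma 3, $e_4(\bar\nu\nu)=\nu\eta\varepsilon$.

### Proof of Theorem 1

We have evaluated the extension on a cyclic basis of every $K_m$. The complete list of nonzero values is as follows.

|$q$|generator $\mapsto$ value|$(n,m)$|
|---|---|---|
|2|$\varepsilon\mapsto\eta\varepsilon$|$(5,13),(6,14),(7,15),(8,16)$|
|2|$\mu\mapsto\mu\eta$|$(5,14),(6,15),(7,16),(8,17)$|
|2|$\bar\nu\mapsto\nu^3$|$(7,15),(8,16)$|
|2|$\sigma'\eta\mapsto\hat\nu$|$(7,15)$|
|2|$\bar\nu\nu\mapsto\nu\eta\varepsilon$|$(6,17)$|
|2|$4w_6\sigma\mapsto\nu\eta\mu$|$(6,18)$|
|4|$\nu\eta\mapsto\nu'\eta^2$|$(4,8),(5,9)$|
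|4|$\sigma\eta\mapsto\sigma'\eta^2$|$(8,16)$|

In each group, the listed values are distinct members of a cyclic basis of $C_m$. So $A_m$ is obtained from $C_m\oplus K_m$ by replacing each listed pair of summands $\mathbb Z/s$ and $\mathbb Z/s'$ by $\mathbb Z/ss'$. In particular, every extension splits for $q\ge8$.

Adding the kernel in Theorem 2, evaluated by (4), gives the table of Theorem 1. ∎

For example, take $(6,17)$ with $q=2$. Then $C=(2)^2+8$ and $K=2+4$, so $A=(2)^2+(8)^2$. The kernel is $(2)^2$. Thus $\pi_{17}P^6(2)=(2)^4+(8)^2$.
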